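\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\newpar}{\subsection{\texorpdfstring{}{}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Zeros of holomorphic one-forms and double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Popa and Schnell on Kodaira dimension
and zeros of holomorphic one-forms. It replaces generic vanishing theory by a
parity argument on a double cover, and needs nothing from Hodge theory except
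the $\partial\bar{\partial}$-lemma.
\end{abstract}

\maketitle

\section*{Introduction}

\newpar

The purpose of this note is to give an elementary proof of the results of Popa
and Schnell \cite{PS} about zeros of holomorphic one-forms. The best known of
them is the following bound in terms of the Kodaira dimension $\kappa(X)$.

\begin{theorem}[Popa--Schnell] \label{thm:bound}
Let $W$ be a vector space of holomorphic one-forms on a smooth complex
projective variety $X$. If no nonzero element of $W$ has a zero, then
\[
  \dim W \leq \dim X - \kappa(X).
\]
In particular, on a variety of general type, all holomorphic one-forms have
zeros.
\end{theorem}

The inequality had been conjectured by Luo and Zhang \cite{LZ}, and the last
assertion also by Hacon and Kov\'acs \cite{HK}. Before \cite{PS}, that assertion
was known for surfaces \cite{Carrell}, for threefolds \cite{LZ}, for varieties
with ample canonical bundle \cite{Zhang}, and for minimal varieties \cite{HK}.

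\newpar

Popa and Schnell derive Theorem~\ref{thm:bound} from their main theorem
\cite[Theorem~2.1]{PS}, which reads as follows. We write $K_X$ for the canonical
bundle.

\begin{theorem}[Popa--Schnell] \label{thm:main}
Let $f \colon X \to A$ be a morphism from a smooth complex projective variety to
an abelian variety. Suppose that $K_X^{\otimes d} \otimes f^{\ast} L^{-1}$ has a
nonzero section, where $d \geq 1$ and $L$ is an ample line bundle on $A$. Then
the pullback to $X$ of any holomorphic one-form on $A$ has a zero.
\end{theorem}

The original proof rests on Saito's decomposition theorem and on generic
vanishing for Hodge modules. Wei \cite[\S3]{Wei} shortened it, still within
Saito's theory. The simplest proof that we know of is due to Villadsen
\cite{Villadsen}, and was recently carried over to K\"ahler manifolds by Pietig
\cite{Pietig}. In place of Hodge modules, it uses the correspondence between
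Higgs line bundles and local systems \cite{Simpson92}, together with Simpson's
theorem on the structure of their cohomology jump loci \cite{Simpson93}.

The proof below uses none of these results. It is a computation with
differential forms on a branched cover of $X$, and its inputs are resolution of
singularities, Bertini's theorem, Poincar\'e duality, and the
$\partial\dbar$-lemma.

\newpar

The abelian variety plays no role in the argument. What we prove is the
following pointwise statement about pluricanonical maps.

\begin{theorem} \label{thm:point}
Let $X$ be a smooth complex projective variety, let $x \in X$, and let
$s_0, \dotsc, s_N$ be sections of $K_X^{\otimes d}$, with $d \geq 1$, none of
which vanishes at $x$. Put
\[
  g = [s_0 : \dotsb : s_N] \colon X \dashrightarrow \PP^N.
\]
If $\omega$ is a holomorphic one-form without zeros on $X$, then its restriction
to the subspace $\ker dg_x \subseteq T_x X$ is nonzero.
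\end{theorem}

\newpar

Both theorems of Popa and Schnell follow at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s$ be a nonzero section of $K_X^{\otimes d} \otimes f^{\ast} L^{-1}$.
Passing to a power of $s$, we may assume that $L$ is very ample. Choose a point
$x$ with $s(x) \neq 0$, and a basis $\ell_0, \dotsc, \ell_N$ of $H^0(A,L)$ with
no member vanishing at $f(x)$. Set $s_j = s \cdot f^{\ast} \ell_j$. Near $x$,
the map $g$ is $f$ followed by an embedding of $A$, so $\ker dg_x = \ker df_x$.
A one-form pulled back from $A$ vanishes on this subspace, and so it has a zero
by Theorem~\ref{thm:point}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We may assume that $\kappa(X) \geq 0$. Take for $g$ a pluricanonical map whose
image has dimension $\kappa(X)$, and for $x$ a general point. Then $\ker dg_x$
has dimension $\dim X - \kappa(X)$, and Theorem~\ref{thm:point} says that $W$
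injects into its dual.
\end{proof}

\section*{Proof of the theorem}

\newpar

For a closed holomorphic one-form $\psi$ on a complex manifold, we consider the
operator
\[
  D_{\psi} \alpha = \dbar \alpha + \psi \wedge \alpha.
\]
It acts on smooth forms with values in any holomorphic line bundle, and
$D_{\psi}^2 = 0$.

We use the $\partial\dbar$-lemma in the following form
\cite[Proposition~6.17]{Voisin}. On a compact K\"ahler manifold, let $\alpha$ be
a smooth $(a,b)$-form with $\partial \alpha = \dbar \alpha = 0$ that is either
$\partial$-exact or $\dbar$-exact. Then $\alpha = \partial \dbar \gamma$ for a
smooth form $\gamma$ of type $(a-1,b-1)$; in particular, $\alpha = 0$ when
$b = 0$. Applied to $\partial v$, this gives the familiar fact that every
holomorphic form $v$ is closed.

\newpar

Here is the plan, with $n = \dim X$. By extracting roots of pluricanonical
forms, we construct a cover $p \colon Z \to X$ with an involution and an
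anti-invariant holomorphic $n$-form $u$. Since $\omega$ has no zeros, we can
divide $u$ by $p^{\ast} \omega$, at first only with smooth coefficients. The
$\partial\dbar$-lemma improves this to
\[
  u = p^{\ast} \omega \wedge v
\]
with $v$ holomorphic and anti-invariant. Such a form restricts to zero on the
divisor fixed by the involution, and integrating $v \wedge \bar{v}$ over that
divisor gives the theorem. We treat the two steps that take place on $Z$ first,
and construct $Z$ afterwards.

\newpar

The first step is a special case of a degeneration result of Green and
Lazarsfeld \cite[\S3]{GL}. We include a proof, which is a version of the
formality argument in \cite{DGMS}.

\begin{lemma} \label{lem:divide}
Let $Z$ be a compact K\"ahler manifold of dimension $n$, with a holomorphic
one-form $\psi$ and a holomorphic $n$-form $u$. If $u = D_{\psi} \beta$ for a
smooth $(n-1)$-form $\beta$, then $u = \psi \wedge v$ for a holomorphic
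$(n-1)$-form $v$.
\end{lemma}

\begin{proof}
Let $\beta_k$ be the component of $\beta$ of type $(n-1-k,k)$, so that
$\beta_n = 0$. The equation $u = D_{\psi} \beta$ means that
\[
  u = \psi \wedge \beta_0 \qquad \text{and} \qquad
  \dbar \beta_k = - \psi \wedge \beta_{k+1} \quad (0 \leq k \leq n-1).
\]
We first arrange that $\partial \beta_k = 0$ for all $k$, by descending
induction. Suppose that $\partial \beta_j = 0$ for $j > k$. Then
\[
  \dbar \partial \beta_k = - \partial \dbar \beta_k
    = \partial (\psi \wedge \beta_{k+1}) = 0,
\]
so $\partial \beta_k = \partial \dbar \gamma$ with $\gamma$ of type
$(n-1-k,k-1)$, where $\gamma = 0$ if $k = 0$. Replace $\beta$ by
$\beta - D_{\psi} \gamma$. This preserves the equation $u = D_{\psi} \beta$,
changes only $\beta_k$ and $\beta_{k-1}$, and achieves $\partial \beta_k = 0$.

Now that $\partial \beta_0 = 0$, the $\partial\dbar$-lemma also applies to
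$\dbar \beta_0$, and gives $\dbar \beta_0 = \dbar \partial \delta$ with $\delta$
of type $(n-2,0)$. Hence $v = \beta_0 - \partial \delta$ is holomorphic. The
form
\[
  u - \psi \wedge v = \psi \wedge \partial \delta
    = - \partial (\psi \wedge \delta)
\]
is holomorphic and $\partial$-exact, and is therefore zero.
\end{proof}

\newpar \label{par:parity}

The second step is the parity argument. Let $Z$ be a compact K\"ahler manifold
of pure dimension $n$, not necessarily connected. Suppose that we are given a
holomorphic map $h \colon Z \to \PP^N$, a holomorphic involution $\sigma$, a
holomorphic one-form $\psi$, and a holomorphic $n$-form $u$, subject to three
conditions:
\begin{enumerate}
\item \label{c:fixed}
$\sigma$ fixes every point of a smooth, possibly empty, divisor $R$ with
$\shO_Z(R) \simeq h^{\ast} \shO(1)$.
\item \label{c:parity}
$\sigma^{\ast} \psi = \psi$ and $\sigma^{\ast} u = -u$.
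\item \label{c:exact}
$u = D_{\psi} \beta$ for some smooth $(n-1)$-form $\beta$.
\end{enumerate}

\begin{proposition} \label{prop:parity}
Under these conditions, $\psi$ has nonzero restriction to $\ker dh_z$ at every
point $z \in Z$ where $u(z) \neq 0$.
\end{proposition}

\begin{proof}
By \eqref{c:exact} and Lemma~\ref{lem:divide}, we have $u = \psi \wedge v$ with
$v$ holomorphic. By \eqref{c:parity}, we may replace $v$ by
$\frac{1}{2}(v - \sigma^{\ast} v)$, and so assume that $\sigma^{\ast} v = -v$.
Since $\sigma$ is the identity on $R$, the pullback of $v$ to $R$ equals its own
negative, and thus vanishes.

Let $\eta$ be the pullback by $h$ of the Fubini--Study form representing
$c_1(\shO(1))$. Its class is Poincar\'e dual to $R$ by \eqref{c:fixed}, and
$v \wedge \bar{v}$ is closed, so
\begin{equation} \label{eq:integral}
  \int_Z \eta \wedge v \wedge \bar{v} = \int_R v \wedge \bar{v} = 0.
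\end{equation}
At any point $z$, we can write $\eta = i \sum_j \alpha_j \wedge \bar{\alpha}_j$,
where the $\alpha_j$ are the pullbacks of a suitable basis of the holomorphic
cotangent space of $\PP^N$ at $h(z)$. Then
\[
  i^{(n-1)^2} \eta \wedge v \wedge \bar{v}
  = \sum_j i^{n^2} (\alpha_j \wedge v) \wedge \overline{(\alpha_j \wedge v)},
\]
and each summand is a positive volume element unless $\alpha_j \wedge v = 0$.
It follows from \eqref{eq:integral} that $\alpha_j \wedge v = 0$ for all $j$, at
every point $z$. If $\psi$ vanishes on $\ker dh_z$, then $\psi(z)$ is a linear
combination of the $\alpha_j$, and so $u(z) = \psi(z) \wedge v(z) = 0$.
\end{proof}

\newpar

We now place ourselves in the situation of Theorem~\ref{thm:point}, with
$n = \dim X$, and produce the data in \S\ref{par:parity}. Let $e$ be the
holomorphic $n$-form with values in $K_X^{-1}$ that corresponds to the section
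$1$ of $\Omega_X^n \otimes K_X^{-1} = \shO_X$. The assumption that $\omega$ has
no zeros enters only through the next lemma, which expresses the exactness of
the Koszul complex of $\omega$.

\begin{lemma} \label{lem:Koszul}
There is a smooth $(n-1)$-form $\epsilon$ on $X$, with values in $K_X^{-1}$,
such that $e = D_{\omega} \epsilon$.
\end{lemma}

\begin{proof}
By a partition of unity, there is a smooth vector field $\xi$ of type $(1,0)$
with $\omega(\xi) = 1$. Let $\iota$ denote contraction with $\xi$. The operator
\[
  T = D_{\omega} \iota + \iota D_{\omega} = \id + (\dbar \iota + \iota \dbar)
\]
preserves total degree and commutes with $D_{\omega}$. It is invertible, because
the term in parentheses has bidegree $(-1,1)$ and is therefore nilpotent. Since
$e$ is holomorphic of type $(n,0)$, we have $D_{\omega} e = 0$, hence also
$D_{\omega} T^{-1} e = 0$. Consequently
$e = T T^{-1} e = D_{\omega}(\iota T^{-1} e)$.
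\end{proof}

\newpar \label{par:roots}

To construct the cover, we first take $d$-th roots of the sections $s_j$. The
equations
\[
  t_0^d = s_0, \quad \dotsc, \quad t_N^d = s_N
\]
define a subscheme of the total space of $K_X^{\oplus (N+1)}$ that is finite
over $X$, and \'etale over a neighborhood of $x$. Choose a point $y$ above $x$,
and let $X'$ be the irreducible component through $y$. It is a projective
variety that is smooth at $y$, and the $t_j$ are sections of the pullback of
$K_X$ that do not vanish at $y$.

By Hironaka's theorem \cite{Hironaka}, we can resolve the singularities of $X'$,
and make the ideal of the common zero scheme of the $t_j$ invertible, by
blow-ups that do not affect a neighborhood of $y$. The result is a morphism
$\varphi \colon Y \to X$ from a smooth projective variety, \'etale at $y$, such
that $t_0, \dotsc, t_N$ generate an invertible subsheaf
\[
  M \subseteq \varphi^{\ast} K_X.
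\]
This inclusion is an equality near $y$. The $t_j$ define a morphism
$Y \to \PP^N$, under which $\shO(1)$ pulls back to $M$.

\newpar \label{par:double}

Next, we take a double cover of $Y$. As $M$ is globally generated, Bertini's
theorem gives a section $q$ of $M^{\otimes 2}$ whose zero divisor is smooth
(possibly empty) and does not contain $y$. Let $Z$ be the hypersurface $t^2 = q$
in the total space of $M$. It is smooth, and it is projective because the
projection $\pi \colon Z \to Y$ is finite. We define $p$ and $h$ by the diagram
\[
\begin{tikzcd}[column sep=huge]
  & Z \arrow[dl, "p"'] \arrow[d, "\pi"] \arrow[dr, "h"] & \\
  X & Y \arrow[l, "\varphi"] \arrow[r, "{[t_0 : \dotsb : t_N]}"'] & \PP^N
\end{tikzcd}
\]
and we let $\sigma$ be the involution $t \mapsto -t$. Let $\tau$ be the image in
$p^{\ast} K_X$ of the tautological section $t$ of $\pi^{\ast} M$, and fix a
point $z \in Z$ above $y$. By construction, $p$ is \'etale at $z$ and
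$\tau(z) \neq 0$.

Pulling back by $p$ and multiplying by $\tau$ turns a $K_X^{-1}$-valued form on
$X$ into an ordinary form on $Z$. Explicitly, let $\theta$ be a local
holomorphic frame of $K_X$, and let $c$ be the holomorphic function that
represents $\tau$ in the induced frame of $p^{\ast} K_X$. The operation is then
\[
  \Phi(\alpha \otimes \theta^{-1}) = c \cdot p^{\ast} \alpha.
\]
We set $\psi = p^{\ast} \omega$ and $u = \Phi(e)$. Locally
$u = c \cdot p^{\ast} \theta$, so $u$ is a holomorphic $n$-form with
$u(z) \neq 0$.

\newpar

We can now apply the parity argument.

\begin{proposition} \label{prop:check}
The data $(Z, h, \sigma, \psi, u)$ satisfy \eqref{c:fixed}--\eqref{c:exact}.
\end{proposition}

\begin{proof}
For \eqref{c:fixed}, take for $R$ the zero divisor of the section $t$ of
$\pi^{\ast} M \simeq h^{\ast} \shO(1)$. It is fixed pointwise by $\sigma$, and
is smooth because it maps isomorphically to the zero divisor of $q$. Condition
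\eqref{c:parity} holds because $p \circ \sigma = p$ and $c \circ \sigma = -c$.
Finally, $p$ and $c$ are holomorphic, so $\Phi D_{\omega} = D_{\psi} \Phi$.
Lemma~\ref{lem:Koszul} therefore gives $u = D_{\psi} \Phi(\epsilon)$, which is
\eqref{c:exact}.
\end{proof}

Since $u(z) \neq 0$, Proposition~\ref{prop:parity} provides a vector
$w \in \ker dh_z$ with $\omega(dp_z(w)) = \psi(w) \neq 0$. Near $z$, the map
$g \circ p$ is the composition of $h$ with the endomorphism of $\PP^N$ that
raises each coordinate to the $d$-th power. Hence $dp_z(w)$ lies in
$\ker dg_x$. This proves Theorem~\ref{thm:point}, and with it
Theorems~\ref{thm:bound} and~\ref{thm:main}. \qed

\newpar

We close by comparing the argument with its predecessors. Taking a root of a
pluricanonical section, and using it to map a twisted Koszul complex on $X$ to
the Koszul complex on the cover, is the construction of Popa and Schnell
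\cite{PS}, who adapted it from Viehweg and Zuo \cite{VZ}. The map $\Phi$ is
their morphism of complexes, written in terms of smooth forms. The exactness of
the Koszul complex of a one-form without zeros was already exploited in
\cite{GL,Zhang,HK}. Deducing a pointwise relation between holomorphic forms from
their closedness on a branched cover is in the tradition of Bogomolov's theorem
on line bundles in $\Omega_X^k$ \cite{Bogomolov}.

The difference lies in how one shows that a holomorphic $n$-form on the cover
is not exact. The proofs in \cite{PS,Wei,Villadsen} let the one-form vary in
$H^0(A, \Omega_A^1)$, and show that a certain direct image sheaf on this vector
space is torsion-free, after twisting by a general element of $\Pic^0(A)$ or by
the inverse of an ample line bundle. That is the step that calls for the
theorems of Saito or Simpson. Here the one-form stays fixed and there is no
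twist. The double cover in \S\ref{par:double} reduces the question to the
identity \eqref{eq:integral}, and to our knowledge this use of it is new. The
preliminary isogeny of $A$ is no longer needed. Neither is Kawamata's theorem on
varieties of Kodaira dimension zero \cite{Kawamata}, which is used in \cite{PS}
to pass from Theorem~\ref{thm:main} to Theorem~\ref{thm:bound}.

\end{document}
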